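\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newenvironment{proof}{\par\smallbreak{\sl Proof.~}}
{\unskip\nobreak\hfill $\Box$\par\medbreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\cal L}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A Short Proof of the Fredholm Alternative\\
for Linear Time-Periodic Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider time-periodic solutions of the hyperbolic system
$$
\p_tu+a(x)\p_xu+b(x)u=f(x,t),\quad x\in(0,1),
$$
with a diagonal matrix $a$ and reflection boundary conditions. Kmit and Recke proved that, in the absence of small denominators, this problem obeys the Fredholm alternative in anisotropic Sobolev spaces. We give a short proof of their theorem. Each Fourier mode reduces to an $n\times n$ linear algebraic system, and two integrations by parts show that the off-diagonal part of $b$ drops out of its matrix at high frequencies. No compactness argument is used.

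The proof needs less than the original one: the coefficients are bounded and measurable, and for $j\ne k$ the entry $b_{jk}$ only has to vanish where $a_j=a_k$. The same estimate yields smooth dependence of the solution on the coefficients.
\end{abstract}

\section{Introduction}

\subsection{Problem and main results}

Fix integers $1\le m<n$ and split vectors as $y=(y_+,y_-)$, where $y_+$ consists of the first $m$ components. We study the system
\begin{equation}\label{pde}
\p_tu+a(x)\p_xu+b(x)u=f(x,t),\quad x\in(0,1),
\end{equation}
for $u=(u_1,\dots,u_n)$, together with the conditions
\begin{equation}\label{per}
u(x,t+2\pi)=u(x,t),
\end{equation}
\begin{equation}\label{bc}
u_+(0,t)=r^0u_-(0,t),\qquad u_-(1,t)=r^1u_+(1,t).
\end{equation}
The matrices $r^0=[r^0_{jk}]_{j\le m<k}$ and $r^1=[r^1_{jk}]_{k\le m<j}$ are real and constant. The real coefficients $a=\diag(a_1,\dots,a_n)$ and $b=[b_{jk}]$ always satisfy
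\begin{equation}\label{bdd}
a_j,\,b_{jk}\in L^\infty(0,1),\qquad \essinf|a_j|>0\quad\mbox{for all } j,k.
\end{equation}
The homogeneous adjoint problem asks for a function $v$, $2\pi$-periodic in $t$, such that
\begin{equation}\label{adj}
\begin{array}{c}
-\p_tv-\p_x(av)+b^Tv=0,\\[1mm]
(av)_-(0,t)=-(r^0)^T(av)_+(0,t),\qquad (av)_+(1,t)=-(r^1)^T(av)_-(1,t).
\end{array}
\end{equation}
Our aim is a simple proof of the theorem of Kmit and Recke \cite{KR12} that \eqref{pde}--\eqref{bc} is solvable exactly for those $f$ which are orthogonal to the solutions of \eqref{adj}, and that its index is zero.

We use the function spaces of \cite{KR12}. For $\gamma\ge0$, let $W^\gamma$ be the space of functions $u(x,t)=\sum_{s\in\Z}u^s(x)e^{ist}$ with values in $\R^n$ and
$$
\|u\|_{W^\gamma}^2:=\sum_{s\in\Z}(1+s^2)^\gamma\|u^s\|_2^2<\infty .
$$
Here $\|\cdot\|_p$ is the norm of $L^p$ over $(0,1)$. The scalar product of $W^0$ is denoted by $\langle\cdot,\cdot\rangle_{L^2}$. For $\gamma\ge1$ put
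\begin{gather*}
V^\gamma(a):=\{u\in W^\gamma:\ \p_xu\in W^0,\ \p_tu+a\p_xu\in W^\gamma,\ \eqref{bc}\mbox{ holds}\},\\
\|u\|_{V^\gamma(a)}^2:=\|u\|_{W^\gamma}^2+\|\p_tu+a\p_xu\|_{W^\gamma}^2,\\
\tilde K^\gamma:=\{v\in W^\gamma:\ \p_x(av)\in W^0,\ \eqref{adj}\mbox{ holds}\}.
\end{gather*}
The left-hand side of \eqref{pde} defines a bounded operator $L:V^\gamma(a)\to W^\gamma$. Finally, set
$$
\alpha_j(x):=\int_0^x\frac{dy}{a_j(y)},\qquad \beta_j(x):=\int_0^x\frac{b_{jj}(y)}{a_j(y)}\,dy,
$$
$$
R_s:=\Bigl[\sum_{l=1}^me^{is(\alpha_j(1)-\alpha_l(1))+\beta_j(1)-\beta_l(1)}\,r^1_{jl}r^0_{lk}\Bigr]_{j,k=m+1}^n .
$$

The main result is the following. It contains \cite[Theorem 1.2]{KR12}, see Remark~\ref{rem:ass}.

\begin{thm}\label{thm:fred}
Assume \eqref{bdd},
\begin{equation}\label{nonres}
\inf_{s\in\Z}|\det(I-R_s)|>0,
\end{equation}
and
\begin{equation}\label{coup}
b_{jk}=0\ \mbox{ a.e.\ on }\ \{x:a_j(x)=a_k(x)\}\quad\mbox{for all } j\ne k.
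\end{equation}
Then, for every $\gamma\ge1$:

(i) $L:V^\gamma(a)\to W^\gamma$ is a Fredholm operator of index zero, and its kernel is independent of $\gamma$.

(ii) The space $\tilde K^\gamma$ is independent of $\gamma$, and
$$
\im L=\{f\in W^\gamma:\ \langle f,v\rangle_{L^2}=0\mbox{ for all }v\in\tilde K^\gamma\}.
$$
\end{thm}

The proof works with the fundamental matrix of the full, coupled system for the $s$-th Fourier coefficient. Solvability of this system is decided by one $n\times n$ matrix $\Delta_s$, and solvability of its adjoint by $\Delta_s^*$. The only analytic step is to show that $\Delta_s$ has a uniformly bounded inverse for large $|s|$. The finitely many remaining modes are handled by linear algebra.

As a by-product we recover the smooth dependence result \cite[Theorem 1.4]{KR12}, with one hypothesis corrected (see Remark~\ref{rem:rho}) and the others weakened. Let ${\cal P}$ be the Banach space of pairs $(a,b)$ of bounded measurable real matrix functions with $a$ diagonal, equipped with the $L^\infty$-norm.

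\begin{thm}\label{thm:smooth}
Assume \eqref{bdd}, \eqref{coup}, $\ker L=\{0\}$, and
\begin{equation}\label{rho}
\sum_{j,k=m+1}^n\Bigl(\sum_{l=1}^me^{\beta_j(1)-\beta_l(1)}|r^1_{jl}r^0_{lk}|\Bigr)^2<1.
\end{equation}
Then $(a,b)$ has an open neighborhood $P\subset{\cal P}$ with the following property. For all $(\tilde a,\tilde b)\in P$, $\gamma\ge1$ and $f\in W^\gamma$, the problem with coefficients $\tilde a,\tilde b$ has a unique solution $u\in V^\gamma(\tilde a)$. For every integer $q\ge0$, the map $(\tilde a,\tilde b,f)\in P\times W^\gamma\mapsto u$ is of class $C^q$ into $W^\sigma$ if $0\le\sigma<\gamma-q$, and into $C([0,1]\times[0,2\pi];\R^n)$ if $\gamma-q>1/2$.
\end{thm}

Fredholm results of this kind are the linear basis for Hopf bifurcation and periodic forcing in hyperbolic models, such as those of semiconductor lasers. The case $n=2$, $a_1=-a_2=1$ was treated in \cite{KR07}, and the general case in \cite{KR12}. There the operator is split as $L={\cal A}+{\cal B}$, where ${\cal B}$ is multiplication by the off-diagonal part of $b$. The authors invert ${\cal A}$ and prove that $({\cal B}{\cal A}^{-1})^2$ is compact by estimating its translates in $x$ and $t$. They then apply an abstract Fredholm criterion, find the index by a homotopy, and identify the cokernel by a regularity argument in $(W^\gamma)^*$. The survey \cite{K12} presents the approach as the construction of a parametrix. The compact square criterion also underlies the later theory for smooth time-dependent coefficients in spaces of continuous functions \cite{KR16}; see \cite{KK16} for more general boundary conditions. None of these steps is needed below.

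The ingredients of our proof have clear precedents. The Fourier expansion, and the integration by parts against the phase $\alpha_j-\alpha_k$, are already used in \cite{KR07,KR12}. Comparing a fundamental matrix with its diagonal part for large values of a parameter goes back at least to Birkhoff and Langer \cite{BL}; for integrable coefficients see \cite{KS,SS}. Lunyov and Malamud \cite{LM} compare the characteristic determinants by means of transformation operators, assuming that any two speeds are identical or uniformly separated. For evolution problems, the coupled and diagonal systems are compared in \cite{NRL}. Identity \eqref{parts} below is a standard device in the theory of continuous dependence for linear ODEs, cf.\ \cite{Opial}. Our contribution is to notice that a crude form of these asymptotics gives the whole theorem, and that this form has a short proof with no separation or regularity of the speeds. No result from the cited papers is used in the proofs.

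Subsection~\ref{sec:comments} compares our statements with those of \cite{KR12}. Section~\ref{sec:spaces} passes to Fourier coefficients, and Section~\ref{sec:high} treats the high frequencies. Theorem~\ref{thm:fred} is proved in Section~\ref{sec:fred}. Section~\ref{sec:smooth} is needed only for Theorem~\ref{thm:smooth}.

\subsection{Some comments}\label{sec:comments}

\begin{rem}\label{rem:ass} {\bf about the assumptions of Theorem~\ref{thm:fred}:}
{\rm In place of \eqref{coup}, it is assumed in \cite{KR12} that $a_kb_{jk}=c_{jk}(a_j-a_k)$ with $c_{jk}\in BV(0,1)$ for $j\ne k$. This implies both $b_{jk}\in L^\infty(0,1)$ and \eqref{coup}. Assertion (ii) is stated there for Lipschitz continuous $a$. For such $a$, the conditions $\p_x(av)\in W^0$ and $\p_xv\in W^0$ are equivalent, and every $v\in\tilde K^\gamma$ satisfies $\p_tv+a\p_xv=(b^T-a')v\in W^\gamma$. Hence $\tilde K^\gamma$ is exactly the adjoint kernel of \cite{KR12}. Examples in \cite[Subsection 1.2]{KR12} show that neither \eqref{nonres} nor \eqref{coup} can simply be omitted.}
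\end{rem}

\begin{rem} {\bf about diagonal systems:}
{\rm If $b$ is diagonal, then $\Phi_s=E_s$ in Section~\ref{sec:high}. By \eqref{detcomp} and \eqref{nonres}, all matrices $\Delta_s$ then have uniformly bounded inverses. Lemmas~\ref{lem:modes} and~\ref{lem:ode} show that $L$ is an isomorphism, and that $\|L^{-1}\|$ is controlled by $n$, $\|a^{-1}\|_\infty$, $\|b\|_\infty$, $\|r^0\|$, $\|r^1\|$ and the infimum in \eqref{nonres}. This is \cite[Theorem 1.1]{KR12}.}
\end{rem}

\begin{rem}\label{rem:rho} {\bf about condition \eqref{rho}:}
{\rm In the preprint version of \cite{KR12}, the terms in \eqref{rho} are squared before they are summed over $l$. For $m=1$ this makes no difference, but for $m\ge2$ that condition is too weak. Take $m=2$, $n=3$, $b=0$, distinct nonzero constants $a_j$, $r^0=(1,1)^T$ and $r^1=-(\frac12,\frac12)$. The sum of the squares is $\frac12$, and
$$
1-R_s=1+\tfrac12\bigl(e^{is\theta_1}+e^{is\theta_2}\bigr),\qquad \theta_l:=1/a_3-1/a_l .
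$$
If $\theta_1/\pi$ is irrational, this never vanishes, so $\ker L=\{0\}$. However, an arbitrarily small change of $a_1$ and $a_2$ turns $s\theta_1$ and $s\theta_2$ into odd multiples of $\pi$ for some large $s$, and then uniqueness fails.}
\end{rem}

\section{Function spaces and Fourier coefficients}\label{sec:spaces}

Since all coefficients are real, we may complexify the spaces: this changes neither the dimensions of the kernels nor the solvability for real $f$. From now on functions take values in $\C^n$, with Hermitian product $\langle\cdot,\cdot\rangle$.

For $u\in W^0$ we have $\p_xu\in W^0$ if and only if $u^s\in H^1(0,1)$ for all $s$ and $\sum_s\|(u^s)'\|_2^2<\infty$. In that case $u\in H^1((0,1);L^2(0,2\pi))$, so $u$ has traces at $x=0,1$, with Fourier coefficients $u^s(0)$ and $u^s(1)$. For $\gamma\ge1$ the norm of $V^\gamma(a)$ controls $\|\p_xu\|_{W^0}$ and hence the traces. As distributional derivatives pass to limits, $V^\gamma(a)$ is a Banach space.

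Introduce the block matrices
$$
M:=\begin{pmatrix}I&-r^0\\0&0\end{pmatrix},\qquad
N:=\begin{pmatrix}0&0\\-r^1&I\end{pmatrix},
$$
the space $D:=\{y\in H^1((0,1);\C^n):My(0)+Ny(1)=0\}$, and the operators
$$
L_s:D\to L^2((0,1);\C^n),\qquad L_sy:=ay'+(is+b)y .
$$
Let $\tilde K_s$ be the space of all functions $a^{-1}w$, where $w\in H^1((0,1);\C^n)$ solves
\begin{gather}
w'=(-is+b^T)a^{-1}w,\label{adjode}\\
w_-(0)=-(r^0)^Tw_+(0),\qquad w_+(1)=-(r^1)^Tw_-(1).\label{adjbc}
\end{gather}

\begin{lemma}\label{lem:modes}
Let $\gamma\ge1$ and $u,v,f\in W^\gamma$.

(i) We have $u\in V^\gamma(a)$ and $Lu=f$ if and only if $u^s\in D$ and $L_su^s=f^s$ for all $s$.

(ii) We have $v\in\tilde K^\gamma$ if and only if $v^s\in\tilde K_s$ for all $s$.
\end{lemma}

\begin{proof}
Necessity follows by taking Fourier coefficients. Conversely, in (i) the derivatives $(u^s)'=a^{-1}(f^s-(is+b)u^s)$ are square summable in $L^2$, because $\gamma\ge1$. Thus $\p_xu\in W^0$, the conditions \eqref{bc} hold, and $\p_tu+a\p_xu=f-bu\in W^\gamma$. In (ii) the same argument applies to $(av^s)'=(-is+b^T)v^s$.
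\end{proof}

\section{Decoupling at high frequencies}\label{sec:high}

The letter $C$ denotes constants that depend only on $n$ and on upper bounds for $\|a^{-1}\|_\infty$, $\|b\|_\infty$, $\|r^0\|$ and $\|r^1\|$. In particular, they do not depend on $s$ or $x$.

Let $\Phi_s$ be the fundamental matrix defined by
$$
a\Phi_s'+(is+b)\Phi_s=0,\qquad\Phi_s(0)=I,
$$
and let $E_s:=\diag(e^{-is\alpha_j-\beta_j})$ be the corresponding matrix for the diagonal part of $b$. Then $Y_s:=E_s^{-1}\Phi_s$ solves $Y_s'=Q_sY_s$, $Y_s(0)=I$, where $Q_s$ has zero diagonal and
$$
(Q_s)_{jk}=e^{is\varphi_{jk}}g_{jk},\qquad
\varphi_{jk}:=\alpha_j-\alpha_k,\qquad
g_{jk}:=-e^{\beta_j-\beta_k}\frac{b_{jk}}{a_j}\qquad(j\ne k).
$$
The phases are real, so $Q_s$ and $E_s^{\pm1}$ are bounded by $C$. Gronwall's inequality, applied to $Y_s'=Q_sY_s$ and $(Y_s^{-1})'=-Y_s^{-1}Q_s$, gives
\begin{equation}\label{gron}
\|Y_s^{\pm1}(x)\|+\|\Phi_s^{\pm1}(x)\|\le C.
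\end{equation}

\begin{lemma}\label{lem:key}
If \eqref{coup} holds, then $\Phi_s(1)-E_s(1)\to0$ as $|s|\to\infty$.
\end{lemma}

\begin{proof}
Put $G_s(x):=\int_0^xQ_s\,dy$. Integration by parts gives
\begin{equation}\label{parts}
Y_s(1)-I=\int_0^1G_s'Y_s\,dx=G_s(1)Y_s(1)-\int_0^1G_sQ_sY_s\,dx,
\end{equation}
whence $\|\Phi_s(1)-E_s(1)\|\le C\max_x\|G_s(x)\|$.

To estimate an entry of $G_s$, drop the indices $j\ne k$ and write $g=(g-\varphi'h)+\varphi'h$ with an arbitrary $h\in C^1([0,1])$. Since $\varphi$ is Lipschitz continuous, for $s\ne0$ we have
$$
\Bigl|\int_0^xe^{is\varphi}\varphi'h\,dy\Bigr|
=\frac1{|s|}\Bigl|\bigl[e^{is\varphi}h\bigr]_0^x-\int_0^xe^{is\varphi}h'\,dy\Bigr|
\le\frac{3\|h\|_{C^1}}{|s|}.
$$
Therefore, for any functions $h_{jk}\in C^1([0,1])$,
\begin{equation}\label{key}
\|\Phi_s(1)-E_s(1)\|\le C\sum_{j\ne k}\Bigl(\|g_{jk}-\varphi_{jk}'h_{jk}\|_1+\frac{\|h_{jk}\|_{C^1}}{|s|}\Bigr).
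\end{equation}

It remains to see that $\|g-\varphi'h\|_1$ can be made arbitrarily small. Because $\varphi'=1/a_j-1/a_k$, assumption \eqref{coup} says that $g=0$ a.e.\ on $\{\varphi'=0\}$. Let $h_\delta:=g/\varphi'$ on $\{|\varphi'|>\delta\}$ and $h_\delta:=0$ elsewhere. Then $\varphi'h_\delta\to g$ in $L^1$ as $\delta\downarrow0$, by dominated convergence. Each $h_\delta$ is bounded and hence an $L^1$-limit of $C^1$-functions. Since $\varphi'$ is bounded, the claim follows.
\end{proof}

Now define the characteristic matrix
$$
\Delta_s:=M+N\Phi_s(1).
$$

\begin{lemma}\label{lem:det}
If \eqref{nonres} and \eqref{coup} hold, then there is $s_0$ such that $\Delta_s$ is invertible for $|s|>s_0$ and $\sup_{|s|>s_0}\|\Delta_s^{-1}\|<\infty$.
\end{lemma}

\begin{proof}
Let $E_+$ and $E_-$ be the diagonal blocks of $E_s(1)$, of sizes $m$ and $n-m$. Then $R_s=E_-^{-1}r^1E_+r^0$, and so
$$
\det(M+NE_s(1))=\det\begin{pmatrix}I&-r^0\\-r^1E_+&E_-\end{pmatrix}
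=\det E_-\,\det(I-R_s).
$$
We have $|\det E_-|\ge1/C$, and the determinant is Lipschitz continuous on bounded sets. Hence
\begin{equation}\label{detcomp}
|\det\Delta_s|\ge C^{-1}|\det(I-R_s)|-C\|\Phi_s(1)-E_s(1)\|.
\end{equation}
By \eqref{nonres} and Lemma~\ref{lem:key}, the right-hand side stays above a positive constant for large $|s|$. Finally, $\|\Delta_s^{-1}\|\le C/|\det\Delta_s|$ by Cramer's rule and \eqref{gron}.
\end{proof}

\section{Fredholm alternative (proof of Theorem~\ref{thm:fred})}\label{sec:fred}

We first solve the problem for a single mode. Fix a linear right inverse $\Delta_s^\dagger:\im\Delta_s\to\C^n$ of $\Delta_s$. If $\Delta_s$ is invertible, this is $\Delta_s^{-1}$.

\begin{lemma}\label{lem:ode}
For every $s\in\Z$ we have $\dim\ker L_s=\dim\tilde K_s=\dim\ker\Delta_s$. The equation $L_sy=\psi$ with $\psi\in L^2((0,1);\C^n)$ has a solution $y\in D$ if and only if $\psi$ is orthogonal to $\tilde K_s$. In that case it has a solution with
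\begin{equation}\label{odebound}
\|y\|_\infty\le C(1+\|\Delta_s^\dagger\|)\|\psi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The solutions of $ay'+(is+b)y=\psi$ are
$$
y(x)=\Phi_s(x)\Bigl(\xi+\int_0^x\Phi_s^{-1}a^{-1}\psi\,dx'\Bigr),\qquad\xi\in\C^n.
$$
Such a function lies in $D$ if and only if
\begin{equation}\label{alg}
\Delta_s\xi=-z,\qquad\mbox{where}\quad z:=N\Phi_s(1)\int_0^1\Phi_s^{-1}a^{-1}\psi\,dx .
\end{equation}
Thus $\dim\ker L_s=\dim\ker\Delta_s$. If \eqref{alg} is solvable, then the choice $\xi=-\Delta_s^\dagger z$ and \eqref{gron} give \eqref{odebound}.

Equation \eqref{adjode} says that $\Phi_s^*w$ is constant. The conditions \eqref{adjbc} say that
$$
w(0)=-M^T\eta,\qquad w(1)=N^T\eta
$$
for some $\eta\in\C^n$, which is necessarily $\eta=(-w_+(0),w_-(1))$. A solution of \eqref{adjode} with these boundary values exists if and only if $\Phi_s(1)^*N^T\eta=-M^T\eta$, that is, $\Delta_s^*\eta=0$. Consequently,
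$$
\eta\mapsto v_\eta:=a^{-1}(\Phi_s^*)^{-1}\Phi_s(1)^*N^T\eta
$$
is an isomorphism from $\ker\Delta_s^*$ onto $\tilde K_s$. As $\Delta_s$ is a square matrix, $\dim\tilde K_s=\dim\ker\Delta_s$. Moreover, $\langle z,\eta\rangle=\int_0^1\langle\psi,v_\eta\rangle\,dx$. Since $\im\Delta_s=(\ker\Delta_s^*)^\perp$, equation \eqref{alg} is solvable exactly when $\psi\perp\tilde K_s$.
\end{proof}

We can now prove Theorem~\ref{thm:fred}. By Lemmas~\ref{lem:det} and~\ref{lem:ode}, both $\ker L_s$ and $\tilde K_s$ are trivial for $|s|>s_0$. Lemma~\ref{lem:modes} therefore gives
$$
\ker L=\bigoplus_{|s|\le s_0}e^{ist}\ker L_s,\qquad
\tilde K^\gamma=\bigoplus_{|s|\le s_0}e^{ist}\tilde K_s .
$$
These spaces are independent of $\gamma$, and they have the same finite dimension $d=\sum_{|s|\le s_0}\dim\ker\Delta_s$.

A function $f\in W^\gamma$ is $L^2$-orthogonal to $\tilde K^\gamma$ if and only if $f^s\perp\tilde K_s$ for all $s$. By Lemmas~\ref{lem:modes} and~\ref{lem:ode}, this is necessary for $f\in\im L$. Conversely, suppose that it holds, and choose solutions $u^s\in D$ of $L_su^s=f^s$ satisfying \eqref{odebound}. We have $\sup_s\|\Delta_s^\dagger\|<\infty$, because Lemma~\ref{lem:det} covers all but finitely many $s$. Hence $u:=\sum_su^se^{ist}$ belongs to $W^\gamma$, and Lemma~\ref{lem:modes} shows that $u\in V^\gamma(a)$ and $Lu=f$. This proves (ii).

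By (ii), $\im L$ is closed and $W^\gamma=\im L\oplus\tilde K^\gamma$. So $\im L$ has codimension $d=\dim\ker L$, which proves (i). \hfill$\Box$

\section{Smooth dependence on the data (proof of Theorem~\ref{thm:smooth})}\label{sec:smooth}

We regard $R_s$, $\Delta_s$ and $L_s$ as functions of $p=(\tilde a,\tilde b)$ in a small ball $P\subset{\cal P}$ centered at $(a,b)$. The constants $C$ can be chosen uniformly on $P$.

\begin{lemma}\label{lem:unif}
If $P$ is small enough, then $\inf\{|\det\Delta_s(p)|:s\in\Z,\ p\in P\}>0$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{rho} is continuous in $p$ and bounds the squared Frobenius norm of $R_s$. So for small $P$ there is $\theta<1$ with $\|R_s(p)\|\le\theta$, and therefore $|\det(I-R_s(p))|\ge(1-\theta)^{n-m}$, for all $s$ and all $p\in P$.

Estimates \eqref{key} and \eqref{detcomp} were derived without using \eqref{coup} or \eqref{nonres}, so they hold throughout $P$. As in Lemma~\ref{lem:key}, fix functions $h_{jk}$ that make the norms $\|g_{jk}-\varphi_{jk}'h_{jk}\|_1$ as small as we wish at the center $(a,b)$. These norms are continuous in $p$, so they remain small after shrinking $P$. Now \eqref{key} and \eqref{detcomp} give the desired lower bound for all $p\in P$ and all $|s|$ larger than some $s_0$.

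For each of the finitely many other $s$, we have $\det\Delta_s(a,b)\ne0$ because $\ker L=\{0\}$. By Gronwall's inequality $\Delta_s(p)$ is continuous in $p$, so it suffices to shrink $P$ once more.
\end{proof}

By Lemmas~\ref{lem:unif} and~\ref{lem:ode}, each $L_s(p)$ has an inverse $T_s(p):L^2\to D$, and
\begin{equation}\label{T}
\|T_s(p)\psi\|_\infty\le c\|\psi\|_2,\qquad
\|(T_s(p)\psi)'\|_2\le c(1+|s|)\|\psi\|_2 ,
\end{equation}
with $c$ independent of $s$ and $p$. The second bound follows from the first and the differential equation. By Lemma~\ref{lem:modes}, for every $f\in W^\gamma$ the problem has the unique solution
$$
S(p)f:=\sum_{s\in\Z}e^{ist}\,T_s(p)f^s\in V^\gamma(\tilde a).
$$

The space $D$ does not depend on $p$, and $p\mapsto L_s(p)\in\LL(D;L^2)$ is affine and continuous, with linear part $\Lambda(\bar a,\bar b)y:=\bar ay'+\bar by$. Hence $T_s$ is of class $C^\infty$. Its $\nu$-th derivative in the directions $p_1,\dots,p_\nu$ is the sum of the operators
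$$
(-1)^\nu\,T_s\Lambda(p_1)T_s\cdots\Lambda(p_\nu)T_s
$$
over all orderings of these directions. By \eqref{T}, each factor $\Lambda(p_i)T_s$ has norm at most $2c(1+|s|)\|p_i\|$ in $\LL(L^2)$. It follows that
\begin{equation}\label{dT}
\|T_s^{(\nu)}(p)[p_1,\dots,p_\nu]\psi\|_\infty\le c_\nu(1+|s|)^\nu\|p_1\|\cdots\|p_\nu\|\,\|\psi\|_2 ,
\end{equation}
with $c_\nu$ independent of $s$ and $p$.

Let $0\le\sigma<\gamma-q$, and let $X^\sigma$ be the Banach space of functions $u$ with continuous Fourier coefficients and $\sum_s(1+s^2)^\sigma\|u^s\|_\infty^2<\infty$. It embeds continuously into $W^\sigma$. For $\sigma>1/2$ it also embeds into the continuous functions, by the Cauchy--Schwarz inequality.

Let $S_J(p)$ be the part of the sum $S(p)$ with $|s|\le J$. Each $S_J$ is a $C^\infty$-map from $P$ into $\LL(W^\gamma;X^\sigma)$. By \eqref{dT}, for $J'>J\ge1$ the derivatives of $S_{J'}-S_J$ of orders $0,\dots,q$ are $O(J^{\sigma+q-\gamma})$, uniformly on $P$ and in $J'$. Thus $S_J$ converges uniformly together with these derivatives, and $S:P\to\LL(W^\gamma;X^\sigma)$ is of class $C^q$. Therefore $(p,f)\mapsto S(p)f$ is of class $C^q$ into $X^\sigma$, and both assertions follow from the embeddings. \hfill$\Box$

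\begin{thebibliography}{99}

\bibitem{BL} Birkhoff, G. D., Langer, R. E. (1923). The boundary problems and developments associated with a system of ordinary linear differential equations of the first order. {\it Proc. Amer. Acad. Arts Sci.} 58.

\bibitem{K12} Kmit, I. (2012). Smoothing effect and Fredholm property for first-order hyperbolic PDEs. arXiv:1202.6282.

\bibitem{KK16} Kmit, I., Klyuchnyk, R. (2016). Fredholm solvability of time-periodic boundary value hyperbolic problems. arXiv:1604.04401.

\bibitem{KR07} Kmit, I., Recke, L. (2007). Fredholm alternative for periodic-Dirichlet problems for linear hyperbolic systems. {\it J. Math. Anal. Appl.} 335: 355--370.

\bibitem{KR12} Kmit, I., Recke, L. (2012). Fredholmness and smooth dependence for linear time-periodic hyperbolic systems. {\it J. Differential Equations} 252: 1962--1986. Statements and numbering are quoted from the preprint arXiv:1005.0689.

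\bibitem{KR16} Kmit, I., Recke, L. (2016). Fredholm alternative and solution regularity for time-periodic hyperbolic systems. {\it Differential Integral Equations} 29: 1049--1070. Preprint version: arXiv:1108.2882.

\bibitem{KS} Kosarev, A. P., Shkalikov, A. A. (2024). Asymptotic representations of solutions of $n\times n$ systems of ordinary differential equations with a large parameter. {\it Mat. Zametki} 116: 266--289.

\bibitem{LM} Lunyov, A. A., Malamud, M. M. (2021). On transformation operators and Riesz basis property of root vectors system for $n\times n$ Dirac type operators. Application to the Timoshenko beam model. arXiv:2112.07248.

\bibitem{NRL} Neves, A. F., Ribeiro, H. de Souza, Lopes, O. (1986). On the spectrum of evolution operators generated by hyperbolic systems. {\it J. Funct. Anal.} 67: 320--344.

\bibitem{Opial} Opial, Z. (1967). Continuous parameter dependence in linear systems of differential equations. {\it J. Differential Equations} 3: 571--579.

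\bibitem{SS} Savchuk, A. M., Shkalikov, A. A. (2020). Asymptotic analysis of solutions of ordinary differential equations with distribution coefficients. {\it Sb. Math.} 211: 1623--1659.

\end{thebibliography}
\end{document}
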